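\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\Af}{\mathscr A}
\newcommand{\Cf}{\mathscr C}
\newcommand{\Lf}{\mathscr L}
\newcommand{\Sf}{\mathscr S}
\newcommand{\Yf}{\mathscr Y}
\newcommand{\Tf}{\mathfrak T}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cc}{\mathrm{c}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Causal evolution of measures beyond global hyperbolicity\\ and for all observers at once}
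\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller proved that, along a Cauchy temporal function of a globally hyperbolic spacetime, a probability measure evolves causally iff it is induced by a measure on worldlines, iff it solves the continuity equation with a causal vector field. We establish such an equivalence in every spacetime that has a time function. The measures may have infinite mass, the metric and the slices need not be smooth, and the single foliation is replaced by a lattice of mutually intersecting slices. The lattice property cannot be dropped. We draw two consequences. First, in a globally hyperbolic spacetime, probability measures that are given on all spacelike Cauchy hypersurfaces and agree on overlaps always come from one random worldline, and they are the fluxes of exactly one conserved causal current. Second, in dimension at least three, we find the necessary and sufficient condition on a temporal function under which Miller's theorem holds in its original form.
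\end{abstract}

\noindent MSC classes: 53C50, 53C80, 49Q22, 28A35

\section{Introduction and main results}

Lorentzian optimal transport provides a notion of causality for quantities spread over space, such as mass or the probability of detection. For probability measures on a spacetime\footnote{Spacetimes are time-oriented, Hausdorff and second countable. They may be disconnected unless assumed globally hyperbolic. Causal vectors are nonzero and future-directed, and causal curves are locally Lipschitz with a.e.\ causal tangent. A \emph{time function} is continuous and strictly increasing along causal curves. A \emph{temporal function} is smooth, with differential positive on causal vectors.} $(\M,g)$ one writes $\nu_1\preceq\nu_2$ if they have a coupling concentrated on the pairs $(p,q)$ with $p\preceq q$ \cite{EM,Suhr}. Let $\T$ be a temporal function, $I$ an interval and $\M_t:=\T^{-1}(t)$. A \emph{$\T$-evolution} is a family $(\mu_t)_{t\in I}$ of Borel probability measures with $\mu_t$ concentrated on $\M_t$. Consider three properties it may have.
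\begin{enumerate}[label=(m\arabic*)]
\item $\mu_s\preceq\mu_t$ whenever $s\le t$.
\item There is a Borel probability measure $\sigma$ on the causal curves $\gamma:I\to\M$ with $\T\circ\gamma=\mathrm{id}_I$, taken with the compact-open topology, under which $\gamma(t)$ has law $\mu_t$ for every $t\in I$.
\item The map $t\mapsto\int\Phi\,d\mu_t$ is continuous\footnote{This requirement is implicit in \cite{Miller}. It is needed, since $\eta$ does not notice a change of a single $\mu_t$.} for every $\Phi\in C_\cc(\M)$, and there is a Borel causal vector field $X$ with $X\T=1$ such that, for $\eta:=\int_I\mu_t\,dt$,
\[
\int X\Phi\,d\eta=0\qquad\text{for all }\Phi\in C^\infty_\cc(\T^{-1}(I^\circ)).
\]
\end{enumerate}

\begin{thm}[Miller \cite{Miller}]\label{miller}
If $\M$ is globally hyperbolic and $\T$ is a Cauchy temporal function, then \textup{(m1)}, \textup{(m2)} and \textup{(m3)} are equivalent.
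\end{thm}

The equivalence of (m1) and (m2) goes back to \cite{Miller17}. Miller also asked whether every $X$ in (m3) is tangent to some $\sigma$ in (m2), and deferred this \emph{superposition principle} to a later paper. Since then, Beran et al.\ \cite{Octet} have lifted causal paths of probability measures to measures on possibly discontinuous curves in metric spacetimes. Gigli, Rott and Zanardini \cite{GRZ} have related such paths, in a compact part of a globally hyperbolic spacetime, to a causal continuity inequality. Superposition principles with only local bounds are known in $\R^n$ \cite{ACF} and for local metric currents \cite{ARV}, the latter extending Smirnov's theorem \cite{Smirnov}.

The Lorentzian results above concern a one-parameter family of probability measures, and those involving a continuity equation assume global hyperbolicity. This leaves two questions. What happens when worldlines can leave the spacetime in finite time, as they do in anti-de Sitter space? And if many observers, each using their own foliation, give compatible descriptions, is there one object behind all of them? The transformation laws of \cite[Sec.~5]{Miller} presuppose such an object. We answer both questions by means of one theorem.

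A \emph{worldline} is an inextendible causal curve up to reparametrization, and $\Cf$ denotes the set of worldlines. A measure $\upsilon$ on $\Cf$ (see Sec.~\ref{sec:worldlines}) is \emph{locally finite} if the worldlines meeting any given compact set have finite mass. For a time function $f$, a worldline $\gamma$ meets the \emph{slice} $S_f:=f^{-1}(0)$ in at most one point $\ev_f(\gamma)$. We write $(\ev_f)_\sharp\upsilon$ for the image of the restriction of $\upsilon$ to the worldlines that do meet $S_f$. For $B\subset\M$, let $D(B)$ be the set of points $p$ such that every worldline through $p$ meets $B$.

\begin{defn}
A \emph{lattice of time functions} is a nonempty set $\Tf$ of time functions closed under pointwise maximum and minimum. It is \emph{exhaustive} if every worldline meets $S_f$ for some $f\in\Tf$. A \emph{$\Tf$-evolution} is a family $(\mu_f)_{f\in\Tf}$ of Radon measures on $\M$, with $\mu_f$ concentrated on $S_f$.
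\end{defn}

The translates $\T-t$ of any time function form an exhaustive lattice. So do all time functions together, and so do all Cauchy time functions of a globally hyperbolic spacetime.

\begin{defn}
A \emph{conserved causal current} is a vector measure $\J=Xm$, where $m$ is a Radon measure and $X$ is a locally $m$-integrable Borel causal vector field, such that $\int X\Phi\,dm=0$ for all $\Phi\in C^\infty_\cc(\M)$. A Radon measure $\nu$ is the \emph{flux} of $\J$ through $S_f$ if
\begin{equation}\label{flux}
\int_{\{f>0\}}X\Phi\,dm=-\int\Phi\,d\nu\qquad\text{for all }\Phi\in C^\infty_\cc(\M).
\end{equation}
We call $\J$ the \emph{current of} a locally finite measure $\upsilon$ on $\Cf$ if $\int\omega(X)\,dm=\int_\Cf\int_\gamma\omega\,d\upsilon(\gamma)$ for all continuous compactly supported $1$-forms $\omega$.
\end{defn}

Our main result is the following.

\begin{thm}\label{main}
Let $(\M,g)$ be a spacetime with a continuous metric and let $\Tf$ be an exhaustive lattice of time functions on it. For a $\Tf$-evolution $\mu$ the following are equivalent.
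\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $f,f'\in\Tf$, compact $K\subset S_f$ and Borel $B\subset S_{f'}$,
\[
K\subset D(B)\quad\Longrightarrow\quad\mu_f(K)\le\mu_{f'}(B).
\]
\item There is a locally finite measure $\upsilon$ on $\Cf$ with $(\ev_f)_\sharp\upsilon=\mu_f$ for all $f\in\Tf$.
\item There is a conserved causal current whose flux through $S_f$ is $\mu_f$ for all $f\in\Tf$.
\end{enumerate}
Moreover, every current $Xm$ as in \textup{(iii)} is the current of a measure $\upsilon$ as in \textup{(ii)} that is concentrated on worldlines a.e.\ tangent to $X$.
\end{thm}

Condition (i) is a version of Castrigiano's causality condition \cite{Castrigiano}. In the setting of Theorem \ref{miller} it is equivalent to (m1), since both are equivalent to (m2). The last assertion contains the superposition principle asked for in \cite{Miller}; that part can also be extracted from \cite{ARV}. The main new step is (i) $\Rightarrow$ (ii), where a condition on \emph{pairs} of slices produces one measure fitting all slices, however they cross. For general ordered families of measures such a passage is known to fail \cite{FM}. Here, too, it fails without the lattice property, already for three inertial observers.

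\begin{ex}
In Minkowski spacetime of dimension at least three, take spatial unit vectors with $e_1+e_2+e_3=0$. Put $p_i:=(0,e_i)$ and $q_i:=(\frac32,-e_i)$. Both points lie on the spacelike hyperplane $S_i:=\{t=\frac34(1-e_i\cdot x)\}$. Let $\mu_i:=\frac12(\delta_{p_i}+\delta_{q_i})$. For $i\ne j$ we have $|e_i+e_j|=1$, so $p_i\ll q_j$. The lines $p_iq_j$ and $p_jq_i$, with weights $\frac12$, induce both $\mu_i$ and $\mu_j$. Hence (i) holds. But under a measure inducing all three $\mu_i$, almost every worldline would contain two of the $p_i$ or two of the $q_i$. This is impossible, as such pairs are spacelike separated.
\end{ex}

In the next two theorems $g$ is smooth. The first shows that, when all observers take part, nothing beyond consistency has to be assumed. The non-uniqueness of $X$ observed in \cite{Miller} also disappears. For a spacelike Cauchy hypersurface $S$, the map $\ev_S$ and the flux through $S$ are defined using any Cauchy temporal function vanishing on $S$.

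\begin{thm}\label{observers}
Let $\M$ be globally hyperbolic and let $\Sf$ be the set of its smooth spacelike Cauchy hypersurfaces. Suppose a Borel probability measure $\mu_S$ is given on each $S\in\Sf$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu_S$ and $\mu_{S'}$ agree on $S\cap S'$ for all $S,S'\in\Sf$.
\item There is a probability measure $\upsilon$ on $\Cf$ with $(\ev_S)_\sharp\upsilon=\mu_S$ for all $S\in\Sf$.
\item There is a conserved causal current whose flux through $S$ is $\mu_S$ for all $S\in\Sf$.
\end{enumerate}
The current in \textup{(c)} is unique.
\end{thm}

Families satisfying (a) arise in relativistic localization theory, and their link with conserved currents goes back to Ceg\l a and Jadczyk \cite{CJ}. De Rosa and Moretti \cite{DM} showed that absolutely continuous families of this kind in Minkowski spacetime satisfy the pairwise causality condition. We borrow their use of the Bernal--S\'anchez extension theorem. Castrigiano, De Rosa and Moretti \cite{CDM} construct such families from conserved $C^1$ currents. Theorem \ref{observers} is a converse: \emph{every} such family comes from a current, in general a measure-valued one.

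We return to (m1)--(m3), now for an arbitrary temporal function $\T$. The \emph{lifetime} of a worldline $\gamma$ is the open interval $\T(\gamma)$. For an open interval $I$, let $\Lf_I$ be the set of nonempty intersections of lifetimes with $I$. Identifying intervals with their pairs of endpoints makes $\Lf_I$ an analytic subset of $[-\infty,\infty]^2$.

\begin{defn}
A \emph{relay} for $\T$ is a Borel measure $\rho\ne\delta_I$ on $\Lf_I$, for some open interval $I$, such that $\rho\{\ell: t\in\ell\}=1$ for every $t\in I$.
\end{defn}

In a relay, the mass that leaves the spacetime is exactly replaced by mass that enters it. This is the only obstruction to Theorem \ref{miller}.

\begin{thm}\label{range}
Let $\T$ be a temporal function on any spacetime $\M$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $\T$-evolution satisfies \textup{(m2)} $\Rightarrow$ \textup{(m1)} $\Rightarrow$ \textup{(m3)}.
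\item If $\T$ has no relay, then \textup{(m3)} $\Rightarrow$ \textup{(m2)}. For each $X$ in \textup{(m3)}, one can choose $\sigma$ concentrated on integral curves of $X$.
\item If $\T$ has a relay and $\dim\M\ge3$, then some $\T$-evolution satisfies \textup{(m3)} but not \textup{(m2)}.
\end{enumerate}
Thus for $\dim\M\geq3$ the conclusion of Theorem \ref{miller} holds if and only if $\T$ has no relay.
\end{thm}

The criterion is usually easy to check. Let $E^-$ and $E^+$ be the sets of finite left and right endpoints of lifetimes. We call them the times of \emph{birth} and of \emph{death}.

\begin{cor}\label{explicit}
If $E^+\cap E^-$ is uncountable, then $\T$ has a relay. It has none if $E^+$ or $E^-$ is countable, or if $E^+$ and $E^-$ lie in two $G_\delta$ sets with countable intersection. In particular, if $\dim\M\ge3$ and $E^\pm$ are $G_\delta$ sets, the conclusion of Theorem \ref{miller} holds if and only if $E^+\cap E^-$ is countable.
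\end{cor}

For a Cauchy temporal function $E^\pm=\emptyset$, so we recover Theorem \ref{miller}. Its conclusion survives the removal of any closed set that meets only countably many levels. It also holds in a Minkowski diamond with $\T=t$, where $E^+$ and $E^-$ lie in closed intervals with one common point. It fails for the global time of anti-de Sitter space of dimension at least three, where $E^\pm=\R$. Even the implication (m1) $\Rightarrow$ (m2) can fail.

\begin{ex}
Let $\M$ be the half-space $\{y>0\}$ of three-dimensional Minkowski spacetime, with $\T=t$ and $I=\R$. Let $\mu_t$ be the law of $(t,\theta,\frac12|t-\theta|)$, where $\theta$ has an atomless law on the Cantor set $C$. This is a probability measure on $\M_t$, and (m1) holds because $\M$ is convex. Under a measure $\sigma$ as in (m2), almost every curve would lie in the closed set $\{x\in C,\ y=\frac12|t-x|\}$ at all rational times, hence at all times. But the components of this set in $\M$ are half-lines, on none of which $t$ takes all real values.
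\end{ex}

Part (c) of Theorem \ref{range} is false in dimension two (Remark \ref{dimtwo}), and we have no criterion there. Nor do we characterize the implications (m1) $\Rightarrow$ (m2) and (m3) $\Rightarrow$ (m1) separately.

The paper is organized as follows. Sec.~\ref{sec:worldlines} sets up measures on worldlines, and Sec.~\ref{sec:currents} relates them to currents. Theorem \ref{main} is proved in Sec.~\ref{sec:proof} by duality, in the manner of Strassen \cite{Strassen}: finitely many crossing slices are sorted into a chain, along which one argues by dynamic programming. Theorems \ref{observers} and \ref{range} are proved in Secs.~\ref{sec:observers} and \ref{sec:range}. The Appendix states the results we quote.

\section{Measures on the space of worldlines}\label{sec:worldlines}

In Secs.~\ref{sec:worldlines}--\ref{sec:proof} the metric is continuous and $\M$ admits a time function. We realize $\M$ as a closed submanifold of some $\R^N$, with Euclidean norm $|\cdot|$. A partition of unity gives a smooth $1$-form $\vartheta$ with $\vartheta(v)\ge|v|$ for all causal $v$. Let $\Af$ be the space of causal curves $\gamma:\R\to\M$ with $\vartheta(\gamma')=1$ a.e., with the compact-open topology. These curves are $1$-Lipschitz. The shifts $\tau_s\gamma:=\gamma(s+\cdot)$ act continuously on $\Af$, and we put $e_s(\gamma):=\gamma(s)$.

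A smooth timelike field $V$ with $\vartheta(V)=1$ is bounded, hence complete. Its flow extends any causal curve of finite $\vartheta$-length to an element of $\Af$. We also fix a countable family $\Omega$ of continuous $1$-forms such that a tangent vector $v$ is causal or zero iff $\omega(v)\ge0$ for all $\omega\in\Omega$. One can take the forms $-g(W,\cdot)$, for countably many future timelike fields $W$ whose values are dense in each cone.

\begin{lem}\label{basic}
Let $K\subset\M$ be compact and let $f$ be a time function.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Af$ is closed in $C(\R,\M)$, and $e_0:\Af\to\M$ is proper and onto. In particular, $\Af$ is a locally compact Polish space.
\item There is $\delta>0$ such that $|f(\gamma(\pm1))-f(\gamma(0))|\ge\delta$ for all $\gamma\in\Af$ with $\gamma(0)\in K$.
\item There is $c_K\in(0,\infty)$ such that $\gamma^{-1}(K)$ is bounded and has measure at most $c_K$ for all $\gamma\in\Af$.
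\end{enumerate}
\end{lem}

\begin{proof}
If $\gamma_n\in\Af$ converge locally uniformly to $\gamma$, then $\gamma_n'\to\gamma'$ weakly$^*$ in $L^\infty$. Hence $\omega(\gamma_n')\to\omega(\gamma')$ weakly$^*$ on bounded intervals for every continuous $1$-form $\omega$. Taking $\omega=\vartheta$ and $\omega\in\Omega$ shows that $\gamma\in\Af$. Properness follows from the Arzel\`a--Ascoli theorem, and surjectivity from the flow of $V$.

The functions in (b) are continuous and positive on the compact set $e_0^{-1}(K)$, which proves (b). Consequently a $1$-separated subset of $\gamma^{-1}(K)$ has at most $1+(\max_Kf-\min_Kf)/\delta$ points. That many intervals of length $2$ cover $\gamma^{-1}(K)$, which proves (c).
\end{proof}

By (c) the elements of $\Af$ are inextendible. Conversely, an inextendible causal curve has infinite $\vartheta$-length in both directions, because $\M$ is closed in $\R^N$. So $\Cf$ is the quotient of $\Af$ by the shifts. We call a subset of $\Cf$ measurable if its preimage in $\Af$ is Borel. Other choices of the embedding and of $\vartheta$ change $\Af$ by a reparametrizing homeomorphism, and give the same measurable sets.

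If $f(\gamma(s))=0$, then $f\circ\gamma$ changes sign at $s$. Hence the curves meeting $S_f$ form an open subset of $\Af$, on which the crossing parameter and $\ev_f$ are continuous. For $\Phi:\M\to\R$ we define $\Phi_f:\Cf\to\R$ to be $\Phi\circ\ev_f$ on the worldlines meeting $S_f$, and $0$ on the others.

For a Borel function $F$ on $\Af$ that is nonnegative or lies in $C_\cc(\Af)$, the integral $\overline F(\gamma):=\int_\R F(\tau_s\gamma)\,ds$ defines a function on $\Cf$. In the second case it is finite, by Lemma \ref{basic}(c).

\begin{lem}\label{quotient}
For every shift-invariant Radon measure $P$ on $\Af$ there is a locally finite measure $\upsilon$ on $\Cf$ with $\int\overline F\,d\upsilon=\int F\,dP$ for all such $F$. Invariant $P$-null sets are $\upsilon$-null.
\end{lem}

\begin{proof}
Let $(K_n)$ be a compact exhaustion of $\M$ and put $w:=\sum_n2^{-n}c_{K_n}^{-1}1_{K_n}$. Then $k(\gamma):=w(\gamma(0))/\int_\R w(\gamma(s))\,ds$ is well defined and $\overline k=1$. Let $\upsilon$ be the image of $kP$ in $\Cf$. For $F\ge0$, invariance gives
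\[
\int\overline F\,d\upsilon=\iint k(\gamma)F(\tau_s\gamma)\,dP\,ds=\iint k(\tau_{-s}\gamma)F(\gamma)\,dP\,ds=\int F\,dP.
\]
Signed $F$ are handled by linearity. If $K'$ is the closed $1$-neighbourhood of a compact set $K$ and $F=1_{K'}\circ e_0$, then $\overline F\ge1$ on the worldlines meeting $K$. So these have mass at most $P(e_0^{-1}(K'))<\infty$.
\end{proof}

\section{On conserved causal currents}\label{sec:currents}

\begin{lem}\label{current}
Every locally finite measure $\upsilon$ on $\Cf$ has a conserved causal current $Xm$. Its flux through $S_f$ is $(\ev_f)_\sharp\upsilon$ for every time function $f$. For every temporal function $\T$,
\begin{equation}\label{slicing}
(X\T)\,m=\int_\R(\ev_{\T-t})_\sharp\upsilon\;dt.
\end{equation}
\end{lem}

\begin{proof}
The measure $m(A):=\iint1_A(\gamma(s))\,ds\,d\upsilon$ is Radon by Lemma \ref{basic}(c). Since $|\int_\Cf\int_\gamma\omega\,d\upsilon|\le\int|\omega|\,dm$, there is a bounded Borel vector field $X$ with
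\[
\int\omega(X)\,dm=\int_\Cf\int_\gamma\omega\,d\upsilon
\]
for all bounded Borel $1$-forms $\omega$ of compact support. Testing with multiples of $\vartheta$ and of the forms in $\Omega$ shows that $\vartheta(X)=1$ and that $X$ is causal $m$-a.e.

For $\Phi\in C^\infty_\cc(\M)$ the function $\Phi\circ\gamma$ has compact support. Hence $\int_\gamma d\Phi=0$ and $\int_\gamma1_{\{f>0\}}\,d\Phi=-\Phi_f(\gamma)$. Parametrizing by $\T$ gives $\int_\gamma\Phi\,d\T=\int_\R\Phi_{\T-t}(\gamma)\,dt$. Integrate these three identities against $\upsilon$.
\end{proof}

The converse is a form of the decomposition theorems of \cite{Smirnov,ARV}. We derive the form we need from the Euclidean superposition principle.

\begin{prop}\label{superposition}
Every conserved causal current $Xm$ is the current of a locally finite measure on $\Cf$ concentrated on worldlines a.e.\ tangent to $X$.
\end{prop}

\begin{proof}
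Rescale $X$ and $m$ so that $\vartheta(X)=1$; then $|X|\le1$. Regard $\M$ as a subset of $\R^N\times\{0\}\subset\R^{N+1}$ and put $X=0$ off $\M$. Let $B_R$ be the open ball of radius $R$ about the origin.

\textbf{Step 1: closing up the current.} Fix $n$, and take $\chi\in C^\infty_\cc(\M)$ with $0\le\chi\le1$ and $\chi=1$ on $\M\cap B_n$. The finite signed measure $\nu:=(X\chi)m$ lives outside $B_n$. By conservation, $\nu(\M)=0$ and
\[
\int\chi\,X\Psi\,dm=-\int\Psi\,d\nu\qquad\text{for all }\Psi\in C^\infty(\R^{N+1}).
\]
Put $o:=(0,n)$. The map $(x,r)\mapsto o+r(x-o)$ is injective on $\supp\nu\times(0,1)$, and its image avoids $\M$ and $B_{n/2}$. Let $m'$ be the image of $|x-o|\,d|\nu|(x)\,dr$ under this map. At the image of $(x,r)$ put $X':=\pm(x-o)/|x-o|$, the sign being that of $\nu$ at $x$, and put $X':=0$ elsewhere. Then
\[
\int X'\Psi\,dm'=\int(\Psi(x)-\Psi(o))\,d\nu(x)=\int\Psi\,d\nu.
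\]
So the finite measure $m_n:=\chi m+m'$ and the field $X_n:=X+X'$ satisfy $\operatorname{div}(X_nm_n)=0$ and $|X_n|\le1$. On $B_{n/2}$ they agree with $m$ and $X$.

\textbf{Step 2: an invariant measure.} Let $L:=n(1+m_n(\R^{N+1}))$. Fact (A1) gives a measure $Q$ on integral curves of $X_n$ defined on $[0,L]$, all of whose one-time marginals equal $m_n$. Extend these curves by constants to elements of the space $\Yf$ of $1$-Lipschitz curves $\R\to\R^{N+1}$, on which $e_0$ is proper. Put $P_n:=L^{-1}\int_0^L(\tau_t)_\sharp Q\,dt$. Then, with the total variation norm,
\[
(e_0)_\sharp P_n=m_n,\qquad\|(\tau_s)_\sharp P_n-P_n\|\le2|s|/n.
\]
Moreover, outside a set of $P_n$-measure at most $2r/n$, the curves solve $c'=X_n(c)$ a.e.\ on $[-r,r]$. A subsequence of $(P_n)$ converges vaguely to a Radon measure $P$. It is shift-invariant and $(e_0)_\sharp P=m$.

\textbf{Step 3: tangency.} Fix $-r\le a<b\le r$ and $R>0$, and put $U:=e_0^{-1}(B_R)$. For a Borel field $Y$ with $|Y|\le1$ define
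\[
E_Y(c):=\Big|c(b)-c(a)-\int_a^bY(c(s))\,ds\Big|,\qquad\varepsilon_Y:=2r\int_{B_{R+r}}|X-Y|\,dm.
\]
Step 2 gives $\int_UE_Y\,dP_n\le\varepsilon_Y+O(1/n)$. If $Y$ is continuous, then $1_UE_Y$ is lower semicontinuous, so $\int_UE_Y\,dP\le\varepsilon_Y$. All one-time marginals of $P$ equal $m$, so also $\int_U|E_X-E_Y|\,dP\le\varepsilon_Y$. Since $\varepsilon_Y$ can be made arbitrarily small with $Y$ continuous, $E_X=0$ holds $P$-a.e.

Letting $a,b$ range over the rationals, we see that $P$-a.e.\ curve is an integral curve of $X$. It lies in the closed set $\M$ at rational times, hence always, and so it belongs to $\Af$. Now apply Lemma \ref{quotient}. The choice $F=\omega(X)\circ e_0$ shows that $Xm$ is the current of the resulting $\upsilon$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

The heart of the proof is the following positivity statement.

\begin{lem}\label{positivity}
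Let $\Tf$ be a lattice of time functions and let $\mu$ satisfy \textup{(i)}. Suppose that $f_1,\dots,f_k\in\Tf$ and $\Phi^1,\dots,\Phi^k\in C_\cc(\M)$ satisfy $\sum_i\Phi^i_{f_i}\ge0$ on $\Cf$. Then $\sum_i\int\Phi^i\,d\mu_{f_i}\ge0$.
\end{lem}

\begin{proof}
By inner regularity, (i) extends to universally measurable sets $A\subset S_f$ and $B\subset S_{f'}$:
\begin{equation}\label{iext}
A\subset D(B)\quad\Longrightarrow\quad\mu_f(A)\le\mu_{f'}(B).
\end{equation}
Taking $A=B$ shows that $\mu_f$ and $\mu_{f'}$ agree on $S_f\cap S_{f'}$.

\textbf{Step 1: sorting the slices.} Let $h_1\ge\dots\ge h_k$ be the pointwise decreasing rearrangement of $f_1,\dots,f_k$. Since $h_j=\max_{|H|=j}\min_{i\in H}f_i$, we have $h_j\in\Tf$. Write $\Sigma_j:=S_{h_j}$ and $\nu_j:=\mu_{h_j}$. Each point $p$ lies on equally many of the $S_{f_i}$ as of the $\Sigma_j$; call this number $n(p)$. Put
\[
\varphi(p):=\frac1{n(p)}\sum_{i:\,f_i(p)=0}\Phi^i(p)\quad\text{if }n(p)>0,\qquad\varphi(p):=0\quad\text{otherwise}.
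\]
This is a bounded Borel function with compact support. Abbreviate $\varphi_j:=\varphi_{h_j}$. For every worldline,
\begin{equation}\label{total}
\sum_j\varphi_j(\gamma)=\sum_{p\in\gamma}n(p)\varphi(p)=\sum_i\Phi^i_{f_i}(\gamma)\ge0.
\end{equation}
The measures $\mu_{f_i}$ and $\nu_j$ agree on overlaps, so they are restrictions of one measure $\lambda$ on the union of the slices. Hence
\[
\sum_j\int\varphi\,d\nu_j=\int n\varphi\,d\lambda=\sum_i\int\Phi^i\,d\mu_{f_i},
\]
and it suffices to show that the left-hand side is nonnegative.

The ordering of the $h_j$ has two consequences.
\begin{itemize}
\item[($\alpha$)] A worldline through $p\in\Sigma_j$ can meet $\Sigma_i$ with $i\le j$ only at or before $p$. It can meet $\Sigma_i$ with $i\ge j$ only at or after $p$.
\item[($\beta$)] If a worldline meets $\Sigma_i$ at $p$ and $\Sigma_l$ at $q$, and $i<j<l$, then it meets $\Sigma_j$. Indeed, $h_j(p)\le0\le h_j(q)$.
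\end{itemize}

\textbf{Step 2: value functions.} For $p\in\Sigma_j$ define
\[
w_j(p):=\inf_{\gamma\ni p}\sum_{i<j}\varphi_i(\gamma),\qquad v_j(p):=\inf_{\gamma\ni p}\sum_{i\le j}\varphi_i(\gamma)=w_j(p)+\varphi(p).
\]
These functions are bounded. Their strict sublevel sets are images under $e_0$ of Borel subsets of $\Af$, so they are universally measurable by (A3). We have $w_1=0$, and $v_k\ge0$ by \eqref{total}. We claim that for $j\ge2$ and $c>0$,
\begin{equation}\label{inclusions}
\{w_j>c\}\subset D(\{v_{j-1}>c\}),\qquad\{v_{j-1}<-c\}\subset D(\{w_j<-c\}).
\end{equation}
For worldlines $\gamma',\gamma$ through $p\in\Sigma_{j-1}$, let $\gamma'*\gamma$ follow $\gamma'$ up to $p$ and $\gamma$ afterwards. By ($\alpha$), $\varphi_i(\gamma'*\gamma)=\varphi_i(\gamma')$ for all $i<j$.

Suppose that $w_j(q)>c$ and $q\in\gamma$. Then $\gamma$ meets some $\Sigma_i$ with $i<j$. By ($\beta$) and ($\alpha$) it meets $\Sigma_{j-1}$ at a point $p$ not later than $q$. For every $\gamma'\ni p$ the worldline $\gamma'*\gamma$ contains $q$, so $\sum_{i<j}\varphi_i(\gamma')\ge w_j(q)$. Hence $v_{j-1}(p)>c$, which proves the first inclusion.

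Suppose next that $v_{j-1}(p)<-c$ and $p\in\gamma$. Choose $\gamma'\ni p$ with $\sum_{i<j}\varphi_i(\gamma')<-c$. By \eqref{total}, $\gamma'*\gamma$ must meet some $\Sigma_i$ with $i\ge j$. Hence it meets $\Sigma_j$ at a point $q$ not earlier than $p$. Then $q\in\gamma$ and $w_j(q)<-c$, which proves the second inclusion.

\textbf{Step 3: integration.} Apply \eqref{iext} to \eqref{inclusions} and integrate over $c>0$. For the positive and negative parts this gives
\[
\int w_j^+\,d\nu_j\le\int v_{j-1}^+\,d\nu_{j-1},\qquad\int v_{j-1}^-\,d\nu_{j-1}\le\int w_j^-\,d\nu_j.
\]
The difference $v_j-w_j=\varphi$ is $\nu_j$-integrable. So all positive parts are integrable by upward induction from $w_1=0$, and all negative parts by downward induction from $v_k\ge0$. We may therefore subtract, and obtain
\[
\int v_j\,d\nu_j-\int\varphi\,d\nu_j=\int w_j\,d\nu_j\le\int v_{j-1}\,d\nu_{j-1}.
\]
Summing over $j$ and using $v_1=\varphi$ yields $0\le\int v_k\,d\nu_k\le\sum_j\int\varphi\,d\nu_j$.
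\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{current} gives (ii) $\Rightarrow$ (iii). Since \eqref{flux} determines $\nu$, Proposition \ref{superposition} and Lemma \ref{current} give (iii) $\Rightarrow$ (ii) together with the last assertion. The implication (ii) $\Rightarrow$ (i) holds because every worldline meeting $K$ meets $B$.

\emph{(i) $\Rightarrow$ (ii).} Let $\mathcal V:=\{\overline F:F\in C_\cc(\Af)\}$, and let $\mathcal W$ be the span of the functions $\Phi_f$ with $f\in\Tf$ and $\Phi\in C_\cc(\M)$. Given such $f,\Phi$ and $\kappa\in C_\cc(\R)$ with $\int\kappa=1$, define $G$ on $\Af$ by
\[
G(\gamma):=\kappa(s)\,\Phi(\gamma(s))\quad\text{if }f(\gamma(s))=0,\qquad G(\gamma):=0\quad\text{if $\gamma$ misses }S_f.
\]
The function $G$ is continuous at curves meeting $S_f$. If $\gamma$ misses $S_f$, then nearby curves have no crossing parameter in $\supp\kappa$, so $G$ vanishes near $\gamma$. Its support is compact by Lemma \ref{basic}(a), and $\overline G=\Phi_f$. Hence $\mathcal W\subset\mathcal V$.

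Since $\Tf$ is exhaustive, at every $\gamma\in\Af$ some nonnegative function $G$ of this form is positive. By compactness, each $F\in C_\cc(\Af)$ is bounded above by a finite linear combination of such functions. So every element of $\mathcal V$ is bounded above by an element of $\mathcal W$.

By Lemma \ref{positivity}, the formula $\Lambda(\Phi_f):=\int\Phi\,d\mu_f$ defines a positive linear functional on $\mathcal W$. The functional $v\mapsto\inf\{\Lambda(w):w\in\mathcal W,\ w\ge v\}$ is finite and sublinear on $\mathcal V$, and it equals $\Lambda$ on $\mathcal W$. The Hahn--Banach theorem gives a linear extension of $\Lambda$ to $\mathcal V$ lying below it, and any such extension is positive.

Thus $F\mapsto\Lambda(\overline F)$ is a positive shift-invariant functional on $C_\cc(\Af)$. By the Riesz--Markov theorem it is given by a shift-invariant Radon measure $P$. The measure $\upsilon$ of Lemma \ref{quotient} satisfies
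\[
\int\Phi_f\,d\upsilon=\int G\,dP=\Lambda(\Phi_f)=\int\Phi\,d\mu_f
\]
for all $f\in\Tf$ and $\Phi\in C_\cc(\M)$. This is (ii).
\end{proof}

\section{All observers and the invariant current}\label{sec:observers}

From now on $g$ is smooth. Smooth spacelike Cauchy hypersurfaces do not form a lattice, so we first extend the given family to hypersurfaces with corners.

\begin{proof}[Proof of Theorem \ref{observers}]
Conditions (b) and (c) are equivalent by Lemma \ref{current} and Proposition \ref{superposition}, because every worldline meets every $S\in\Sf$. Clearly (b) implies (a).

Assume (a). On each finite union of members of $\Sf$, the measures $\mu_S$ glue to one measure. These glued measures are mutually consistent, and we denote all of them by $\lambda$. We claim that
\begin{equation}\label{atmostone}
\lambda(A)\le1\quad\text{for every acausal Borel set }A\subset S_1\cup\dots\cup S_k,\quad S_i\in\Sf.
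\end{equation}
Split $A$ into disjoint Borel sets $A_i\subset S_i$, and take compact sets $K_i\subset A_i$. No point of $K_i$ is causally related to a point of $K_j$ for $i\ne j$. The causal relation is closed, so the same holds for sufficiently small compact neighbourhoods $H_i$ of $K_i$ in $S_i$. We choose these to be submanifolds with boundary. By (A2), their union lies in some $S\in\Sf$. Hence $\sum_i\lambda(K_i)=\mu_S(\bigcup_iK_i)\le1$, and \eqref{atmostone} follows by inner regularity.

Let $\Tf$ be the lattice generated by the Cauchy temporal functions. It is exhaustive, and by (A2) its slices include all members of $\Sf$. Each $S_f$ with $f\in\Tf$ is acausal and lies in a finite union of members of $\Sf$. So $\mu_f:=\lambda|_{S_f}$ is defined and has mass at most one. The generators have mass one, and
\[
1_{S_{\max(f,f')}}+1_{S_{\min(f,f')}}=1_{S_f}+1_{S_{f'}}.
\]
By induction, every $\mu_f$ has mass exactly one.

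Now let $K\subset S_f$ and $B\subset S_{f'}$ be as in (i), with $K\subset D(B)$. If $p\in K$ and $q\in S_{f'}$ are equal or causally related, some worldline contains both. It meets $S_{f'}$ only at $q$, so $q\in B$. Thus $K$ and $S_{f'}\setminus B$ are disjoint and their union is acausal. By \eqref{atmostone}, $\mu_f(K)+1-\mu_{f'}(B)\le1$. This is (i), and Theorem \ref{main} yields (b).

For uniqueness, let $Xm$ be as in (c). By Proposition \ref{superposition} and \eqref{slicing}, every Cauchy temporal function $\T$ satisfies
\[
(X\T)\,m=\int_\R\mu_{\T^{-1}(t)}\,dt.
\]
If $\Phi\in C^\infty_\cc(\M)$ and $\varepsilon$ is small, then $\T+\varepsilon\Phi$ is again a Cauchy temporal function. Subtracting the two identities shows that the family $(\mu_S)$ determines $(X\Phi)m$ for all $\Phi$. Hence it determines $Xm$.
\end{proof}

\section{The range of validity of Miller's theorem}\label{sec:range}

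For an open interval $I$, the worldlines of the spacetime $\T^{-1}(I)$ are the nonempty restrictions of the worldlines of $\M$. Their lifetimes form the set $\Lf_I$, and $\{\T-t:t\in I\}$ is an exhaustive lattice on $\T^{-1}(I)$.

\begin{lem}\label{balance}
Let $\rho$ be a relay on $I$. For an open interval $U\subset I$, the intervals with right endpoint in $U$ have positive mass iff those with left endpoint in $U$ do. Both masses are positive for $U=I$. The intervals with a given endpoint $t\in I$ have mass zero.
\end{lem}

\begin{proof}
If almost no interval ends in $U$, then the sets $\{\ell:t\in\ell\}$ increase with $t\in U$, up to null sets. Their mass is constant and finite, so almost no interval begins in $U$. The converse is symmetric. If this happened for $U=I$, we would have $\rho=\delta_I$. Finally, Fatou's lemma as $t'\uparrow t$ gives $\rho\{\inf\ell<t\le\sup\ell\}\le1=\rho\{t\in\ell\}$. So $\rho\{\sup\ell=t\}=0$, and likewise for left endpoints.
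\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
\emph{(a)} Under (m2), the law of $(\gamma(s),\gamma(t))$ is a coupling as required in (m1).

Assume (m1). For $\Phi\in C^\infty_\cc(\M)$, let $L_\Phi<\infty$ be the supremum of $|v\Phi|$ over causal vectors $v$ with $v\T=1$. Then $|\Phi(q)-\Phi(p)|\le L_\Phi(\T(q)-\T(p))$ whenever $p\preceq q$. So $t\mapsto\int\Phi\,d\mu_t$ is Lipschitz, and continuity for $\Phi\in C_\cc(\M)$ follows by approximation.

Now work in $\T^{-1}(I^\circ)$. Let $K\subset\M_s$ and $B\subset\M_t$ satisfy $K\subset D(B)$. Every point of $\M_t$ causally related to a point of $K$ lies in $B$, so the coupling of $\mu_s$ and $\mu_t$ gives $\mu_s(K)\le\mu_t(B)$. Theorem \ref{main} provides $\upsilon$ and its current $Xm$, which we normalize by $X\T=1$. Then $m=\eta$ by \eqref{slicing}, and (m3) holds.

\medskip
\emph{(b)} Assume (m3). The field $X$ is locally bounded, so $X\eta$ is a conserved causal current on $\T^{-1}(I^\circ)$. Let $\Phi\in C^\infty_\cc(\T^{-1}(I^\circ))$. Testing with $\Phi\cdot(\psi\circ\T)$, for $\psi\in C^\infty_\cc(I^\circ)$, shows that $t\mapsto\int\Phi\,d\mu_t$ has weak derivative $\int X\Phi\,d\mu_t$. This function is continuous and vanishes near $\sup I$. Hence
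\begin{equation}\label{fluxT}
\int\Phi\,d\mu_t=-\int_{\{\T>t\}}X\Phi\,d\eta\qquad\text{for every }t\in I^\circ,
\end{equation}
so $\mu_t$ is the flux through $\M_t$. Theorem \ref{main} gives a measure $\upsilon$ on worldlines tangent to $X$ that induces every $\mu_t$, $t\in I^\circ$. Its image $\rho$ under $\gamma\mapsto\T(\gamma)$ satisfies $\rho\{t\in\ell\}=1$ for all $t\in I^\circ$. As there is no relay, $\rho=\delta_{I^\circ}$. Parametrizing the worldlines by $\T$ gives the required $\sigma$ on $I^\circ$.

Suppose that $I$ contains its right endpoint $b$. Given $\varepsilon>0$, continuity provides a compact set $K\subset\M$ with $\mu_t(K)>1-\varepsilon$ for all $t$ close to $b$. Fix such a $t<b$ with $b-t<\delta$, where $\delta$ is given by Lemma \ref{basic}(b) for $K$ and $\T$ in $\M$. If $\gamma(t)\in K$, then $\gamma|_{[t,b)}$ has $\vartheta$-length at most one, so it has a limit in $\M$. Thus $\sigma$-a.e.\ curve extends causally to $b$, and by continuity $\gamma(b)$ has law $\mu_b$. A left endpoint is treated in the same way.

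\medskip
\emph{(c)} Let $\rho$ be a relay on $I$ and let $d:=\dim\M\ge3$. We replace $\M$ by $\T^{-1}(I)$ and apply the conventions of Sec.~\ref{sec:worldlines} to it. By (A3) we can select measurably a worldline of each lifetime. This lifts $\rho$ to a measure $\upsilon^0$ on $\Cf$. Each $\mu^0_t:=(\ev_{\T-t})_\sharp\upsilon^0$, $t\in I$, is a probability measure. By Lemma \ref{basic}(b), the worldlines meeting a given compact set all meet one of finitely many levels, so $\upsilon^0$ is locally finite. Put $\eta^0:=\int_I\mu^0_t\,dt$.

The evolution $\mu^0$ might still satisfy (m2), since curves can switch between worldlines that cross. We shall reroute some of the dying worldlines onto a set too thin to exchange mass with the rest.

\textbf{Step 1: thin curves.} Write $N_r(A)$ for the open $r$-neighbourhood of $A$ in $\M$. Call a compact set $A$ \emph{thin} if
\[
\sum_{k\ge0}2^k\,\eta^0(N_{2^{-k}}(A))<\infty.
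\]
Finite unions of thin sets are thin. We claim that there is a countable dense set $\Delta\subset\M$ such that any two points $p\ll q$ of $\Delta$ are joined by a thin timelike curve $c_{pq}$.

Fix a countable atlas of charts onto $\R^d$, and let $e$ be a coordinate segment in one of them. For small $r$, Fubini's theorem gives $\int_{|a|\le R}\eta^0(N_r(e+a))\,da\le Cr^{d-1}$, with $C$ independent of $r$. Since $d\ge3$, almost every translate of $e$ is thin. Hence the segment between almost every pair of points of the chart is thin.

Let $\Delta$ be an infinite independent sample from a smooth positive probability density on $\M$. Almost surely $\Delta$ is dense and all coordinate segments between its points are thin. Fix such a sample. If $p\ll q$ lie in $\Delta$, subdividing a timelike curve gives a polygon of timelike coordinate segments from $p$ to $q$. It stays timelike when its inner vertices are moved slightly, into $\Delta$. This proves the claim.

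\textbf{Step 2: rerouting.} By Lemma \ref{balance} there are $s<b$ in $I$ and a set $Z$ of worldlines with $0<\upsilon^0(Z)\le1$, such that each $\gamma\in Z$ meets $\M_s$ and has death time $\theta(\gamma)<b$. For $n\ge0$ let $x_n$ be the point of $\gamma$ at time $\theta-2^{-n}(\theta-s)$. Enumerate $\Delta$, and let $p_n=p_n(\gamma)$ be its first point satisfying
\[
p_{n-1}\ll p_n\ll x_n,\qquad\T(p_n)>\T(x_n)-2^{-n},\qquad|p_n-x_n|<1.
\]
The relation $p_{n-1}\ll p_n$ is omitted for $n=0$. Such a point exists because $p_{n-1}\ll x_{n-1}\preceq x_n$ implies $p_{n-1}\ll x_n$. Each $p_n$ is a measurable function of $\gamma$ with countably many values. Shrinking $Z$ while keeping its measure positive, we may assume that each $p_n$ takes finitely many values on $Z$.

Let $\alpha_\gamma$ be the concatenation of the \emph{legs} $c_{p_np_{n+1}}$, $n\ge0$. It starts before time $s$, and $\T$ increases to $\theta(\gamma)$ along it. It is future-inextendible because $x_n$, and hence $p_n$, leaves every compact set. Put $\Gamma:=\bigcup_{\gamma\in Z}\alpha_\gamma$. From any point of its $n$-th leg, $\T$ increases along $\alpha_\gamma$ by at most $2^{-n}(b-s+1)$. By Lemma \ref{basic}(b), a compact set meets $n$-th legs for only finitely many $n$. So $\Gamma$ is a locally finite union of thin sets. In particular it is closed, and $\T<b$ on $\Gamma$.

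Extend each $\alpha_\gamma$ to the past along the flow of $V$. Let $\upsilon$ be obtained from $\upsilon^0$ by replacing each $\gamma\in Z$ with this worldline. It is locally finite, since $\upsilon^0(Z)<\infty$. Lifetimes are unchanged within $I':=I\cap(s,\infty)$, so $\mu_t:=(\ev_{\T-t})_\sharp\upsilon$, $t\in I'$, is a $\T$-evolution. By Lemma \ref{current} it satisfies the continuity equation and \eqref{fluxT}, which gives continuity in $t$. Thus (m3) holds. By construction, $\eta:=\int_{I'}\mu_t\,dt$ satisfies $\eta\le\eta^0$ off $\Gamma$, and $\mu_{t_0}(\Gamma)>0$ for some $t_0\in(s,b)$.

\textbf{Step 3: no curve leaves $\Gamma$.} Suppose that $\sigma$ is as in (m2), and put $u_k:=\min(1,2^k\dist(\cdot,\Gamma))$. Let $K$ be compact. Causal curves parametrized by $\T$ have speed at most some $C_K$ while in $K$. Also, $(u_k\circ\gamma)'$ vanishes a.e.\ where $u_k\circ\gamma\in\{0,1\}$. Hence
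\[
\iint1_K(\gamma(t))\,|(u_k\circ\gamma)'(t)|\,dt\,d\sigma\le C_K2^k\,\eta\big(K\cap\{0<u_k<1\}\big)\le C_K2^k\,\eta^0(N_{2^{-k}}(\Gamma_K)),
\]
where $\Gamma_K$ is the union of the finitely many legs within distance one of $K$. The right-hand side is summable in $k$. Exhausting $\M$ by compact sets, we obtain $u_k(\gamma(b))-u_k(\gamma(t_0))\to0$ for $\sigma$-a.e.\ $\gamma$. Since $u_k\to1_{\M\setminus\Gamma}$ pointwise, it follows that $\mu_b(\Gamma)=\mu_{t_0}(\Gamma)>0$. This contradicts $\Gamma\cap\M_b=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
For an open interval $I=(a,b)$, let $\Theta_I$ be the set of $\theta\in I$ such that both $(a,\theta)$ and $(\theta,b)$ belong to $\Lf_I$. It is analytic. Every point of $E^+\cap E^-$ lies in $\Theta_I$ for some $I$ with rational endpoints. So if $E^+\cap E^-$ is uncountable, some $\Theta_I$ is uncountable, and by (A3) it carries an atomless probability measure $\lambda$. Then $\int(\delta_{(a,\theta)}+\delta_{(\theta,b)})\,d\lambda(\theta)$ is a relay.

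Conversely, let $\rho$ be a relay on $I$. By Lemma \ref{balance}, the distributions of the left and of the right endpoints in $I$ are nonzero and atomless, so $E^\pm$ are uncountable. By the same lemma they have a common support $F\subset I$. It is nonempty, closed in $I$ and without isolated points. Both $E^+\cap F$ and $E^-\cap F$ are dense in $F$. If $G^\pm\supset E^\pm$ are $G_\delta$ sets, then $G^+\cap G^-\cap F$ is comeagre in $F$, hence uncountable.
\end{proof}

\begin{rem}\label{dimtwo}
The assumption on the dimension in Theorem \ref{range}(c) is needed. Let $\M$ be the half-plane $\{x>0\}$ in two-dimensional Minkowski spacetime, with $\T=t$. Here $E^\pm=\R$, so there is a relay. Suppose that (m3) holds with $X=\partial_t+v\partial_x$. Let $\zeta_\varepsilon(x):=\zeta(x/\varepsilon)$, where $\zeta$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Since $|v|\le1$ and each $\mu_t$ has mass one, we may test with $\psi(t)\zeta_\varepsilon(x)$ for $\psi\in C^\infty_\cc(I^\circ)$. This gives $\int\psi\,\zeta_\varepsilon'v\,d\eta\to-\int\psi'\,dt=0$.

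For smooth compactly supported $\Phi$, the functions $(\Phi(t,x)-\Phi(t,0))\zeta'_\varepsilon(x)$ are uniformly bounded and tend to zero pointwise. Testing with $\Phi\zeta_\varepsilon$ therefore shows that the continuity equation holds across the line $x=0$. By Theorem \ref{miller} in the full plane, $\mu_s\preceq\mu_t$ there for $s\le t$. So for each $u\in(0,1)$, the $u$-quantile of $\mu_t$ is a $1$-Lipschitz function of $t$. It is positive for every $t$, and the graphs of these functions, with $u$ uniformly distributed, give (m2).
\end{rem}

\section*{Appendix: Quoted results}

\begin{enumerate}[label=(A\arabic*)]
\item \emph{Euclidean superposition}, a special case of \cite[Theorem 8.2.1]{AGS}. Let $m$ be a finite measure on $\R^n$ and $X$ a bounded Borel vector field with $\operatorname{div}(Xm)=0$. For every $L>0$ there is a finite measure on $C([0,L],\R^n)$, concentrated on absolutely continuous solutions of $c'=X(c)$, all of whose one-time marginals equal $m$.

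\item \emph{Extension of spacelike hypersurfaces} \cite[Theorems 1.1 and 1.2, Remark 4.14]{BS}. In a globally hyperbolic spacetime, every compact spacelike acausal submanifold with boundary, connected or not, lies in a smooth spacelike Cauchy hypersurface. Every smooth spacelike Cauchy hypersurface is the zero level of a Cauchy temporal function. We normalize Cauchy temporal functions to be onto $\R$.

\item \emph{Analytic sets} \cite[Theorems 18.1, 21.10 and 29.1]{Kechris}. The image of a Borel set under a Borel map between Polish spaces is analytic. Analytic sets are universally measurable, and uncountable ones contain a Cantor set. A Borel map between Polish spaces has a universally measurable right inverse on its image.
\end{enumerate}

For smooth metrics we also use three standard facts \cite{Minguzzi}: the relation $\ll$ is open; $p\ll q\preceq r$ implies $p\ll r$; and $\preceq$ is closed in globally hyperbolic spacetimes.

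\begin{thebibliography}{99}\small

\bibitem{ACF} L.~Ambrosio, M.~Colombo, A.~Figalli, \emph{On the Lagrangian structure of transport equations: the Vlasov--Poisson system}, arXiv:1412.3608.

\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{ARV} L.~Ambrosio, F.~Renzi, F.~Vitillaro, \emph{The superposition principle for local 1-dimensional currents}, arXiv:2503.18157.

\bibitem{Octet} T.~Beran, M.~Braun, M.~Calisti, N.~Gigli, R.~J.~McCann, A.~Ohanyan, F.~Rott, C.~S\"amann, \emph{A nonlinear d'Alembert comparison theorem and causal differential calculus on metric measure spacetimes}, arXiv:2408.15968.

\bibitem{BS} A.~N.~Bernal, M.~S\'anchez, \emph{Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions}, Lett. Math. Phys. 77 (2006), 183--197.

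\bibitem{Castrigiano} D.~P.~L.~Castrigiano, \emph{Dirac and Weyl fermions -- the only causal systems}, arXiv:1711.06556.

\bibitem{CDM} D.~P.~L.~Castrigiano, C.~De Rosa, V.~Moretti, \emph{Achronal localization and representation of the causal logic from a conserved current, application to the massive scalar boson}, arXiv:2501.12699.

\bibitem{CJ} W.~Ceg\l a, A.~Z.~Jadczyk, \emph{States on causal logic}, Lett. Math. Phys. 3 (1979), 109.

\bibitem{DM} C.~De Rosa, V.~Moretti, \emph{Quantum particle localization observables on Cauchy surfaces of Minkowski spacetime and their causal properties}, arXiv:2402.13894.

\bibitem{EM} M.~Eckstein, T.~Miller, \emph{Causality for nonlocal phenomena}, Ann. Henri Poincar\'e 18 (2017), 3049--3096.

\bibitem{FM} J.~A.~Fill, M.~Machida, \emph{Stochastic monotonicity and realizable monotonicity}, Ann. Probab. 29 (2001), 938--978.

\bibitem{GRZ} N.~Gigli, F.~Rott, M.~Zanardini, \emph{PDE aspects of the dynamical optimal transport in the Lorentzian setting}, arXiv:2601.13167.

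\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Miller17} T.~Miller, \emph{Polish spaces of causal curves}, J. Geom. Phys. 116 (2017), 295--315.

\bibitem{Miller} T.~Miller, \emph{Causal evolution of probability measures and continuity equation}, arXiv:2104.02552.

\bibitem{Minguzzi} E.~Minguzzi, \emph{Lorentzian causality theory}, Living Rev. Relativ. 22 (2019), 3.

\bibitem{Smirnov} S.~K.~Smirnov, \emph{Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows}, St. Petersburg Math. J. 5 (1994), 841--867.

\bibitem{Strassen} V.~Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. 36 (1965), 423--439.

\bibitem{Suhr} S.~Suhr, \emph{Theory of optimal transport for Lorentzian cost functions}, M\"unster J. Math. 11 (2018), 13--47.

\end{thebibliography}

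\end{document}
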